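\documentclass[11pt, reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Deciding whether a product formula exists]{Deciding whether a product formula exists for the lozenge tilings of a family of regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by Byun's formula for a hexagon with a horizontal intrusion, we give an algorithm that decides whether the lozenge tilings of a family of regions are counted by any product formula at all. The regions are polygons with intrusions along one axis and with holes of even area, and their sides depend linearly on any number of parameters. No candidate is supplied: the algorithm either finds and proves a formula, or proves that none exists. The key is a bound on the complexity of every possible formula, which comes from a congruence modulo large primes. We also show that a product formula for the dilates of a region can only have linear factors.
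\end{abstract}

\maketitle

\section{Introduction}

By MacMahon's theorem, a hexagon with sides $a,b,c,a,b,c$ on the triangular lattice has
\begin{equation}
\frac{H(a)H(b)H(c)H(a+b+c)}{H(a+b)H(b+c)H(c+a)}
\end{equation}
lozenge tilings, where $H(n)=0!\,1!\cdots(n-1)!$. Many other families are now known to be counted by products of this kind. One is the hexagon with a central triangular hole [6]. Another is due to Byun [4], who generalized a formula conjectured by Fulmek and Krattenthaler [7]. He removed a horizontal chain of $2d$ unit triangles, starting at the middle of the left side of the hexagon, and showed that the number of tilings is still a product.

Such formulas are usually found by factoring the first few tiling numbers, and each is then proved by an argument designed for it. Zeilberger's holonomic ansatz [21] automates many of these proofs, but it is not guaranteed to succeed. Large primes in the data are taken as a sign that there is no formula (see, for example, the introduction of [5]). This proves nothing, since the primes might come from a polynomial factor of high degree. The underlying question, which regions have a product formula, runs through Propp's list of problems [19], and Lai poses a version of it for volume generating functions in [14, Problem 2]. For hypergeometric sums, the corresponding question is settled by the algorithms of Zeilberger and Petkov\v{s}ek [18]. We know of no comparable result for tilings, which are counted by determinants of unbounded size.

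In this paper, we show that the existence of a product formula is decidable for a large class of families. The class contains Byun's regions and all simply connected polygons whose sides lie on lattice lines and depend linearly on parameters. It also covers ratios of tiling numbers, such as the probability that given lozenges are present.

The proof has two parts. In the first, we attach to the family a matrix $G(\n)$ of fixed size that obeys a rational recurrence in the parameters $\n$ and determines the ratios of neighboring tiling numbers. This follows a picture due to Okounkov [16] (see also [17]), in which moving a side of a polygon is a birational map. Our maps are Schlesinger transformations [10], in the form that arises from Hermite--Pad\'e approximation [15]. Once such a recurrence is known, a \emph{given} formula can be tested by a standard use of Hilbert's basis theorem [2, 12]. This does not decide existence, because there are infinitely many candidates, of unbounded degree and period.

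The second part, which is the main point of the paper, bounds the candidates. We prove that $G(p\n)\equiv G(\n)\pmod p$ for large primes $p$. We deduce that an algebraic identity between $\n$ and $G(\n)$ remains true when $\n$ is rescaled and $G$ is held fixed. For one parameter, this means that a single matrix $G(n)$ already determines the only formula that the family could have. The Frobenius map was applied to the algebra behind the hexagon in [3, 9], and congruences of Lucas type were used to prove algebraic independence of power series in [1].

The paper is arranged as follows. Section 2 contains the definitions and the main results. In Section 3, we construct $G$ and prove its recurrence and its congruence. Section 4 is devoted to the main theorem, Theorem 2.1, and Section 5 to Theorem 2.3, which concerns dilates.

\section{Statement of main results}

We use coordinates $(t,x)$ in which the lattice lines are $t\in\Z$ (the vertical ones), $x\in\Z$, and $x-t\in\Z$. The line $x=t/2$ is horizontal, and we call it the \emph{axis}. A \emph{trapezoid} is a set
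\begin{equation}
\{(t,x):\ t_0\le t\le t_1,\ \ell(t)\le x\le \ell'(t)\},
\end{equation}
where $t_0\le t_1$ are integers, $\ell\le\ell'$ on $[t_0,t_1]$, and each of $\ell(t),\ell'(t)$ is $c$, $t+c$, or $t/2$, for an integer $c$. Finitely many trapezoids with disjoint interiors define a \emph{region} $R$, which consists of the unit triangles lying in one of them. Thus a side on the axis gives a zigzag boundary, and two trapezoids that meet along the axis give an intrusion. A \emph{hole} of $R$ is a bounded component of the union of the closed unit triangles not in $R$. We write $M(R)$ for the number of lozenge tilings of $R$.

A \emph{linear family} $R(\n)$, $\n\in\N^r$, is given by a fixed list of trapezoids in which all the numbers $t_0,t_1,c$ are affine functions of $\n$ with integer coefficients. It is \emph{admissible} if every $R(\n)$ has a tiling and every hole has an even number of unit triangles. For example, Byun's regions $H_{2a,b,c;d}$ and $H_{2a+1,b,c;d}$ make up finitely many admissible families.

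A \emph{sector} with \emph{steps} $\bv_1,\dots,\bv_r$ is a set $\bc+\N\bv_1+\dots+\N\bv_r$, where $\bc,\bv_i\in\N^r$ and the $\bv_i$ are linearly independent. For $r=1$, it is an arithmetic progression. For a positive function $\cM$ on $\N^r$, put
\begin{equation}
\Delta_{\bu,\bv}\cM(\n):=\frac{\cM(\n+\bu+\bv)\,\cM(\n)}{\cM(\n+\bu)\,\cM(\n+\bv)}.
\end{equation}
We say that $\cM$ \emph{has a product formula on a sector} if, for all $i,j$, there are nonzero polynomials $P,Q\in\Q[\n]$ such that
\begin{equation}
|Q(\n)|\,\Delta_{\bv_i,\bv_j}\cM(\n)=|P(\n)|\qquad\text{throughout the sector.}
\end{equation}
This notion is deliberately wide. It allows products and quotients of hyperfactorials, factorials and shifted factorials of affine forms, constants raised to quadratic forms, and polynomials of any degree. Since the steps are arbitrary, it also allows floors and distinctions between residue classes. In particular, it includes (1.1) and the formulas of [4].

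\begin{thm}
There is an algorithm with the following property. Its input consists of admissible linear families $R_1,\dots,R_s$ with parameters in $\N^r$, and integers $\nu_1,\dots,\nu_s$. Let
\[
\cM(\n)=M(R_1(\n))^{\nu_1}\cdots M(R_s(\n))^{\nu_s}.
\]
The algorithm computes finitely many sectors that cover $\N^r$ outside finitely many hyperplanes. For each of these sectors, it does one of the following:
\begin{enumerate}
\item it computes a product formula for $\cM$ that is valid on the sector;
\item it proves that $\cM$ has no product formula on any sector contained in it.
\end{enumerate}
\end{thm}

The omitted hyperplanes carry families with fewer parameters, to which the theorem applies again.

Write $nR$ for the dilate of a region $R$ by the factor $n$. If $R$ has a tiling, then the regions $2nR$ form an admissible family, whatever the holes of $R$ are. This gives the following corollary.

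\begin{cor}
Given a region $R$ that has a tiling, one can decide whether $M(2nR)$ has a product formula on some arithmetic progression.
\end{cor}

Polynomial factors that do not split are common in product formulas for linear families. The last theorem says that they never occur for dilates.

\begin{thm}
Let $R$ be a region that has a tiling, and let $q\geq1$. Suppose that
\[
\frac{M(q(n+1)R)\,M(q(n-1)R)}{M(qnR)^2}
\]
agrees with a rational function $\psi(n)$ for large $n$. Then all zeros and poles of $\psi$ are rational numbers. In particular, the prime factors of $M(qnR)$ are $O(n)$.
\end{thm}

\section{Preparation for the Proof}

We first express tiling numbers through an interpolation problem at the points $0,-1,\infty$. Put $w=1+z$ and $\cA=\Z[z,z^{-1},w^{-1}]$, and define an involution of $\cA$ by $\sigma f(z)=z^{-1}f(1/z)$. Then
\begin{equation}
\sigma(z^xw^{-t})=z^{t-1-x}w^{-t}.
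\end{equation}
Fix $g\in GL_{2N}(\Z)$. Let $a\in\Z^{2N}$ and $b\in\Z^N$ be \emph{exponents} whose $3N$ entries add up to zero. For each choice of sign, consider the following conditions on $f\in\cA^N$:
\begin{equation}
\ord_0\Big(g\binom{f}{\pm\sigma f}\Big)_i\ge a_i\quad(1\le i\le 2N),\qquad \ord_{-1}f_j\ge b_j\quad(1\le j\le N).
\end{equation}
Here $\ord_0$ and $\ord_{-1}$ are orders of vanishing at $z=0$ and $z=-1$. Let $\Lambda^\pm$ send $f$ to the parts of the Laurent expansions that (3.2) forbids. So $\Lambda^\pm$ is a map
\[
\cA^N\longrightarrow\bigoplus_i\Z((z))/z^{a_i}\Z[[z]]\ \oplus\ \bigoplus_j\Z((w))/w^{b_j}\Z[[w]].
\]
Let $\tau^\pm(a,b)$ be the order of its cokernel if this is finite, and $0$ otherwise.

The elements $z^{-k},z^{k-1},w^{-k}$ $(k\geq1)$ form a basis of $\cA$. Hence $\Lambda^\pm$ is bijective when $a=b=0$. Changing one exponent by one changes the index by one. So in general the kernel and cokernel are finitely generated, and over any field they have the same dimension.

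We call $(a,b)$ \emph{good} if its entries are even and $\tau^+(a,b)\tau^-(a,b)\ne0$.

\begin{lem}
Let $R(\n)$ be an admissible linear family. One can compute finitely many sectors that cover $\N^r$ outside finitely many hyperplanes, with the following property. Identify any one of them with $\N^r$ by means of its steps. Then one can compute a matrix $g$, a linear map $\alpha:\Z^r\to\Z^{3N}$, and $\beta\in\Z^{3N}$ such that
\begin{enumerate}
\item $M(R(\n))=\tau^-(\alpha\n+\beta)$ for all $\n\in\N^r$;
\item $\alpha\n$ is good for all $\n\in\N^r$;
\item the difference of any two coordinates of $\alpha\n$ is a linear form whose coefficients are all nonnegative or all nonpositive.
\end{enumerate}
The same sectors can be used for finitely many families at once.
\end{lem}

\begin{proof}
We obtain the sectors by repeating the following operation. Given finitely many affine forms, divide $\mathbb{R}_{\ge0}^r$ into rational simplicial cones on which their linear parts do not change sign. The lattice points of such a cone make up finitely many sectors, and we may multiply the steps by any positive integer. After finitely many hyperplanes are discarded, each form has constant sign on each sector.

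Cut $R=R(\n)$ along every vertical line that contains a vertical side of a trapezoid. In each strip, discard degenerate trapezoids and merge those that share a side on a lattice line. We call the resulting trapezoids \emph{pieces}. The \emph{site} $(t,x)$ is the unit edge from $(t,x)$ to $(t,x+1)$. A site on a cutting line is a \emph{source} if only the triangle on its right belongs to $R$, a \emph{sink} if only the triangle on its left does, and \emph{inner} if both do. A \emph{port} is a maximal run of such sites with the same neighboring pieces. The port $s$ consists of the sites $(t_s,x)$ with $x_s^-\le x<x_s^+$.

This structure depends only on the signs and parities of finitely many affine forms. So we may assume that it is the same throughout each sector, and that $t_s$ and $x_s^\pm$ are affine in $\n$, with even linear coefficients.

Define matrices $W^\pm$ whose columns are the sources and inner sites, and whose rows are the sinks and inner sites. If the column $(t,y)$ and the row $(t',x)$ lie on the left and right sides of one piece, the entry is
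\begin{equation}
\binom{t'-t}{x-y}\pm\binom{t'-t}{x-(t-1-y)},
\end{equation}
where the second term is present only if the piece has a side on the axis. The diagonal entry of an inner site is $-1$. All other entries are zero.

Consider paths of sites with steps $(1,0)$ and $(1,1)$. A path that joins the two vertical sides of a piece cannot cross a side of it that lies on a lattice line. The axis bisects the sites with $2x+1=t$, and the reflection in it is $x\mapsto t-1-x$. So for a piece bordering the axis, (3.3) with the minus sign counts the paths that avoid the axis. With the plus sign, it counts the paths that do not cross the axis, with weight $2$ for each visit.

\emph{We have $M(R)=|\det W^-|$.} Since the holes are even, a cycle in the superposition of two tilings encloses an even number of unit triangles of the lattice. Its length is therefore $2$ modulo $4$. Hence $M(R)$ is the absolute value of the determinant of the adjacency matrix between left-pointing and right-pointing triangles (see [13]). Index each triangle by its vertical edge, and multiply the rows and columns on the line $t$ by $(-1)^t$. The sites in the interiors of the strips then form a unipotent block, whose Schur complement is $-W^-$.

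\emph{We have $|\det W^\pm|=\tau^\pm$.} Take an unknown $f_s\in\cA$ for each port of columns and an unknown $h_s\in\cA$ for each port of rows. Put
\[
F_s=\sum_{s'}\big(\epsilon_{ss'}f_{s'}\pm\epsilon'_{ss'}\sigma f_{s'}\big).
\]
Here $\epsilon_{ss'}=1$ if $s'$ and $s$ lie on the left and right sides of one piece, and $\epsilon'_{ss'}=1$ if in addition this piece borders the axis. For an inner port, $\epsilon_{ss}=-1$. The other coefficients are zero. Impose the conditions
\begin{align}
&\ord_0f_s\ge x_s^-,&&\ord_0\sigma f_s\ge t_s-x_s^+,&&\ord_{-1}f_s\ge-t_s,\\
&\ord_0h_s\ge x_s^+,&&\ord_0\sigma(F_s-h_s)\ge t_s-x_s^-,&&\ord_{-1}h_s\ge-t_s.
\end{align}
They have the form (3.2), with the same triangular $g$ for both signs. The exponents add up to the number of rows minus the number of columns, which is zero.

The map on $f_s$ defined by (3.4) is onto, and its kernel has the basis $z^xw^{-t_s}$, $x_s^-\le x<x_s^+$. For $f$ in these kernels, $w^{t_s}F_s$ is a Laurent polynomial. The map on $h_s$ defined by (3.5) is injective, and its cokernel is free of rank $x_s^+-x_s^-$. The class of $F_s$ in this cokernel is the list of the coefficients of $z^x$ in $w^{t_s}F_s$, for $x_s^-\le x<x_s^+$. By (3.1), the resulting matrix is $W^\pm$. Hence $\coker\Lambda^\pm\cong\coker W^\pm$. Writing the exponents as $\alpha\n+\beta$, we obtain (1). One more subdivision gives (3).

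\emph{The exponents $\alpha\n$ are good.} Replace $t_s$ and $x_s^\pm$ by their linear parts, keeping the list of pieces and ports and their order. We call the result the \emph{skeleton}. Its ports may be empty and its pieces may have width zero. All weak inequalities between the coordinates persist, so the last argument still gives $\tau^\pm(\alpha\n)=|\det W^\pm|$.

Take a separate copy of the strip for each piece, and glue these copies along the inner ports. By the Lindstr\"om--Gessel--Viennot lemma [8], $\det W^\pm$ is, up to sign, a signed sum of positive weights over the families of disjoint paths from the sources to the sinks of this network. Paths keep their vertical order inside a strip. On a cutting line, they start and end in consecutive blocks of even size. So all families induce permutations of the same sign. It remains to find one family that avoids the axis in the pieces bordering it.

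For each $k$, a tiling of $R(k\n)$ gives a family of disjoint paths. On each port, take the union of the occupied sites and shrink it by the factor $k$. Along a subsequence, the indicator functions converge weakly to densities on the ports of the skeleton. These take values in $[0,1]$, and they equal $1$ on sources and sinks. Consider a piece of width $d$ in the skeleton, and let $L(x)$ and $L'(x)$ be the masses below $x$ on its left and right sides. A path rises by at most the width, so
\[
L'(x)\le L(x)\le L'(x+d).
\]
For almost every $\xi\in(0,1)$, put $y_i=\lfloor L^{-1}(\xi+i)\rfloor$ and $x_i=\lfloor L'^{-1}(\xi+i)\rfloor$, for those $i\in\N$ for which $\xi+i$ is less than the total mass. Both sequences are strictly increasing, and $0\le x_i-y_i\le d$. Join $y_i$ to $x_i$ by the path that takes all its steps $(1,1)$ first, or last if the piece borders the axis from below. These paths are disjoint and avoid the forbidden sites.

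Now average over $\xi$. In each piece we get a flow with load at most $1$ at every site, and the load at a site of a port is the mass of that site. So these flows fit together and saturate all sources and sinks. The integrality theorem for network flows gives the required family.
\end{proof}

We now define $G$. Let $(a,b)$ be good. We treat $a$ and $\hat b=(b,b)$ as diagonal matrices of size $2N$, and we put $J=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. Consider the \emph{doubled problem}, in which $F\in\cA^{2N}$ and
\begin{equation}
z^{-a}gF\ \text{ and }\ z^{-a}gJ\sigma F\ \text{ are regular at }0,\qquad w^{-\hat b}F\ \text{ is regular at }-1.
\end{equation}
These conditions are preserved by the involution $F\mapsto J\sigma F$. On its eigenvectors $\binom{f}{\pm\sigma f}$, they reduce to (3.2). So over $\Q$, the only solution is zero. The index is again zero, so we can prescribe the forbidden parts arbitrarily. Prescribe the columns of $w^{\hat b-1}$ at $-1$ and zero elsewhere, and multiply the solutions by $w$. We obtain a square matrix $Y(z)$ over $\cA\otimes\Q$ such that
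\begin{equation}
\begin{gathered}
B(z):=z^{-a}gY(z)\ \text{ and }\ z^{-a}gJY(1/z)\ \text{ are regular at }0,\\
E(z):=w^{-\hat b}Y(z)\ \text{ is regular at }-1,\quad E(-1)=I.
\end{gathered}
\end{equation}

The following holds for any solution of (3.7), over any field. The function $\det Y$ is nonzero, and the lower bounds for its orders at $0,-1,\infty$ add up to zero. So they are attained, and $\det Y$ has no other zeros. Hence $Y$ is invertible away from the three points, and the three matrices in (3.7) are invertible at their points. If $\widetilde Y$ is a second solution, then $Y^{-1}\widetilde Y$ has no poles and equals $I$ at $-1$. So $Y$ is unique. Since $b$ is even, uniqueness gives
\begin{equation}
JY(1/z)=Y(z)J.
\end{equation}
We define
\[
G=G(a,b):=B(0)\in GL_{2N}(\Q).
\]

\begin{lem}
Let $\delta\in\Z^{3N}$ have sum zero and entries of absolute value at most $m$. One can compute a rational function $\rho_\delta$ and a rational map $T_\delta$ with the following property. Suppose that $(a,b)$ is good, and that every nonzero difference $a_i-a_j$ or $b_i-b_j$ exceeds $2m$ in absolute value. Then
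\begin{equation}
\tau^-\big((a,b)+\delta\big)=|\rho_\delta(a,b,G)|\;\tau^-(a,b).
\end{equation}
If $(a,b)+\delta$ is also good, then $G((a,b)+\delta)=T_\delta(a,b,G)$. In both cases the denominators do not vanish. The denominator of $\rho_\delta$ is a product of factors $\det G$, $k+a_i-a_j$, and $k+b_i-b_j$, with $1\le k\le 2m$.
\end{lem}

\begin{proof}
By (3.7), the matrix $Y^{-1}\,dY/dz$ has at most simple poles at $0$ and $-1$, has no other poles, and vanishes at infinity. Computing the residues, we get
\[
\frac{dY}{dz}=Y\Big(\frac{A}{z}+\frac{\hat b}{w}\Big),\qquad A:=G^{-1}aG.
\]
Write $B=\sum B_kz^k$ and $E=\sum E_kw^k$. For $k\geq1$, the differential equation says that
\[
(k+a)B_k-B_kA=\sum_{i<k}(-1)^{k-1-i}B_i\hat b,\qquad (k+\hat b)E_k-E_k\hat b=-\sum_{i<k}E_iA.
\]
The left sides multiply the $(i,j)$ entries of $B_kG^{-1}$ and $E_k$ by $k+a_i-a_j$ and $k+\hat b_i-\hat b_j$, respectively. So for $k\le2m$, the matrices $B_k$ and $E_k$ are rational functions of $(a,b,G)$ with denominators of the stated form.

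To prove (3.9), let $\Lambda_0$ be the map $\Lambda^-$ with all the exponents $(a,b)$ lowered by $m$, and let $\Lambda_\delta$ be the map for $(a,b)+\delta$. There is an exact sequence
\[
\ker\Lambda_0\xrightarrow{\ C_\delta\ }\Z^{3Nm}\longrightarrow\coker\Lambda_\delta\longrightarrow\coker\Lambda_0\longrightarrow0,
\]
where $C_\delta$ lists the Laurent coefficients that are allowed by $\Lambda_0$ and forbidden by $\Lambda_\delta$. Since $\tau^-(a,b)\neq0$, the last group is finite and the first is free of rank $3Nm$. So the ratio of the two values of $\tau^-$ in (3.9) is $|\det C_\delta/\det C_0|$, where $C_0$ is the map for the zero shift. This ratio can be computed in any basis of $\ker\Lambda_0\otimes\Q$. By (3.7) and (3.8), one basis is given by
\[
\binom{f}{-\sigma f}=Y\binom{h}{-\sigma h},\qquad h\in\{z^{-k}\be_j,\ z^{k-1}\be_j,\ w^{-k}\be_j:\ k=1,\dots,m,\ j=1,\dots,N\}.
\]
In this basis, the entries of $C_\delta$ are fixed linear combinations of the entries of $B_k$ and $E_k$ with $k<2m$. The matrix $C_0$ is block triangular, and $\det C_0=\pm(\det G)^m$. We take $\rho_\delta=\det C_\delta/(\det G)^m$.

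For the second claim, write $\delta=(\delta',\delta'')$, and write the solution of (3.7) for $(a,b)+\delta$ as $Y\Theta$. The entries of $\Theta$ are rational functions whose only poles are at $0,-1,\infty$, of order at most $m$. By (3.8), the conditions on $\Theta$ are that $z^{-\delta'}B\Theta$ and $z^{-\delta'}BJ\,\Theta(1/z)$ be regular at $0$, and that $w^{-(\delta'',\delta'')}E\Theta$ be regular and equal to $I$ at $-1$. This is a finite linear system $L\theta=c$ for the coefficients of $\Theta$, and it involves only $B_k$ and $E_k$ with $k\le2m$. It has a unique solution and rational entries. Hence $L^{T}L$ is invertible and $\theta=(L^{T}L)^{-1}L^{T}c$. The new matrix $G$ is the value of $z^{-\delta'}B\Theta$ at $0$.
\end{proof}

\begin{lem}
Let $(a,b)$ be good. For all large primes $p$, the integers $\tau^\pm(pa,pb)$ are prime to $p$, the entries of $G(pa,pb)$ are $p$-integral, and
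\begin{equation}
G(pa,pb)\equiv G(a,b)\pmod p.
\end{equation}
\end{lem}

\begin{proof}
Let $p$ be an odd prime that divides no denominator of $Y$. Over $\mathbb{F}_p$ we have $1+z^p=w^p$. Hence $Y(z^p)$ solves (3.7) over $\mathbb{F}_p$ for the exponents $(pa,pb)$, and its matrix $B$ has the value $G(a,b)$ at $0$.

Suppose that $F$ solves (3.6) over $\mathbb{F}_p$ for these exponents. Then $Y(z^p)^{-1}F$ has no poles and vanishes at infinity, so $F=0$. Thus $\Lambda^\pm$ and the map of the doubled problem are injective modulo $p$. As their index is zero, they are bijective modulo $p$, and hence also over $\Z_{(p)}$. So $p\nmid\tau^\pm(pa,pb)$, and the solution of (3.7) for $(pa,pb)$ is $p$-integral. By uniqueness, it reduces to $Y(z^p)$.
\end{proof}

\section{A proof of Theorem 2.1}

Fix one of the sectors that Lemma 3.1 gives for $R_1,\dots,R_s$, and identify it with $\N^r$. Let $G(\n)$ be the list of the matrices $G(\alpha\n)$ of the $s$ families, and let $D$ be the total number of their entries. Put
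\[
X(\n)=(\n,G(\n))\in\Q^{r+D}.
\]
Choose $m$ that bounds the entries of all the vectors $\beta$ and $\alpha\be_i$, and let $\Omega$ be the set of $\n$ whose coordinates all exceed $2m$. This omits only finitely many hyperplanes. By part (3) of Lemma 3.1, Lemma 3.2 applies at every point of $\Omega$ with $\delta=\beta$ and $\delta=\pm\alpha\be_i$.

Compose unit steps, taking the increasing ones first. For each $\bv\in\Z^r$, we obtain a computable rational map $T_\bv$ and a computable rational function $\phi_\bv$ such that
\begin{equation}
X(\n+\bv)=T_\bv(X(\n)),\qquad \cM(\n+\bv)=|\phi_\bv(X(\n))|\,\cM(\n)
\end{equation}
whenever $\n,\n+\bv\in\Omega$. Their denominators do not vanish at these points.

In Steps 1 and 2, we study the Zariski closure of the points $X(\n)$. In Steps 3 and 4, we bound the steps and the degree of a possible product formula. In Step 5, we test the candidates that remain.\\

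\textbf{Step 1: the closure is periodic}

We claim that there are an even integer $q$ and irreducible varieties $Z_\n$ of equal dimension, depending only on $\n$ modulo $q$, with the following property. If a sector $\Sigma'\subset\Omega$ lies in the class of $\n$ modulo $q$, then $X(\Sigma')$ is Zariski dense in $Z_\n$.

Among all sectors in $\Omega$, consider those for which the closure of the image under $X$ has the smallest dimension. Among these, choose $\Sigma$ so that the closure $Z$ is minimal under inclusion. Then every sector contained in $\Sigma$ has the same closure $Z$.

Let $\bc$ be the initial point of $\Sigma$, and let $\bv_i$ be its steps. The map $T_{\bv_i}$ sends the dense set $X(\Sigma)$ onto the dense set $X(\Sigma+\bv_i)$, with inverse $T_{-\bv_i}$. So it is a birational map of $Z$, and it permutes the irreducible components. Choose $k$ such that every $T_{\bv_i}^k$ fixes every component. A component that contains $X(\bc)$ then contains the image of the whole sector $\bc+\sum\N k\bv_i$. Hence $Z$ is irreducible.

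For $\n\in\Omega$, let $Z_\n$ be the closure of $X(\Sigma+\n-\bc)$. It contains $X(\n)$, and it is birational to $Z$ by (4.1). So it is irreducible and has the smallest dimension. Therefore every sector in $\Omega$ whose image lies in $Z_\n$ has dense image. If $\n-\n'$ belongs to the lattice spanned by the $\bv_i$, the two translates of $\Sigma$ contain a common sector, so $Z_\n=Z_{\n'}$. The claim holds for any even $q$ such that this lattice contains $q\Z^r$. Note also that $T_\bv$ maps $Z_\n$ birationally to $Z_{\n+\bv}$.\\

\textbf{Step 2: the size of $\n$ is independent of $G(\n)$}

Use the coordinates $\eta=n_1$ and $\xi=(n_2/n_1,\dots,n_r/n_1)$ in place of $\n$. Let $\widehat Z_\n$ be the variety that corresponds to $Z_\n$ in the coordinates $(\eta,\xi,G)$, and let $V_\n$ be the closure of its projection to $(\xi,G)$. Clearly $\widehat Z_\n\subset\mathbb{A}^1\times V_\n$.

Let $u>0$ be prime to $q$, and take $\bk\in\Omega$ with $\bk\equiv\n\pmod q$. For every prime $p\equiv u\pmod q$, the variety $\widehat Z_{u\n}$ contains the point
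\[
\big(pk_1,\ \xi(\bk),\ G(p\bk)\big).
\]
By Lemma 3.3, for large $p$ this point is congruent modulo $p$ to $(0,\xi(\bk),G(\bk))$. So if a polynomial with integer coefficients vanishes on $\widehat Z_{u\n}$, its value at the latter point is divisible by infinitely many primes, and is therefore zero. Letting $\bk$ vary, we get
\begin{equation}
\{0\}\times V_\n\subset\widehat Z_{u\n}.
\end{equation}
The function $\eta$ is not identically zero on the irreducible variety $\widehat Z_{u\n}$. So (4.2) gives $\dim V_\n<\dim\widehat Z_{u\n}=\dim\widehat Z_\n$. It follows that
\[
\widehat Z_\n=\mathbb{A}^1\times V_\n.
\]

Now (4.2) also gives $V_\n\subset V_{u\n}$, and hence $Z_{u\n}=Z_\n$. Take $u\equiv-1\pmod q$ and apply the maps $T_\bv$. We find that the varieties $Z_{\n'}$ are unchanged when $2\n$ is added to $\n'$. Since $\n$ is arbitrary, $Z_\n$ depends only on $\n$ modulo $2$. We have proved the following statement.

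\begin{quote}
$(*)$ Let $\Omega_\bc$ be the set of $\n\in\Omega$ with $\n\equiv\bc\pmod 2$. Suppose that a polynomial $\Pi$ satisfies $\Pi(\n,G(\n))=0$ on some sector contained in $\Omega_\bc$. Then $\Pi(\lambda\n,G(\n))=0$ for all $\n\in\Omega_\bc$ and all $\lambda$.
\end{quote}
From now on, we fix the parity class $\bc$.\\

\textbf{Step 3: a bound on the steps}

Let $K$ be the function field of $Z_\bc$ over $\Q$. It contains $K_0=\Q(\n)$, and its transcendence degree over $K_0$ is at most $D$. For $\bu\in2\Z^r$, the map $T_\bu$ induces an automorphism $S^\bu$ of $K$. We write $S_i$ for $S^{2\be_i}$. An element of $K$ that is fixed by $S_1^k,\dots,S_r^k$ is constant on the image of a sector, so it lies in $\Q$.

Write the group $K^*/K_0^*$ additively. For $\bu,\bv\in2\Z^r$, equation (4.1) gives an element of $K^*$ whose absolute value at $X(\n)$ is $\Delta_{\bu,\bv}\cM(\n)$. This element is unique up to sign, because $Z_\bc$ is irreducible. Let $[\bu,\bv]$ be its class. By Steps 1 and 2, $\cM$ has a product formula on a sector in $\Omega_\bc$ with steps $\bv_i$ if and only if all the classes $[\bv_i,\bv_j]$ vanish. From (2.2), we get $[\bu,\bv]=[\bv,\bu]$ and
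\begin{gather}
[\bu+\bu',\bv]=[\bu,\bv]+S^\bu[\bu',\bv],\\
(S^\bu-1)(S^\bv-1)[\bu',\bv']=(S^{\bu'}-1)(S^{\bv'}-1)[\bu,\bv].
\end{gather}

Let $k_0$ be the least common multiple of all $d$ with $\varphi(d)\le D$, where $\varphi$ is Euler's function. We claim that if $\cM$ has a product formula on some sector in $\Omega_\bc$, then
\begin{equation}
[2k_0\be_i,2k_0\be_j]=0\qquad\text{for all }i,j.
\end{equation}

By (4.3), the bracket vanishes on the lattice spanned by the steps of that sector. So $[2k\be_i,2k\be_j]=0$ for all $i,j$ and some multiple $k$ of $k_0$. Let $\cU$ be the group generated by all shifts of the classes $[2\be_i,2\be_j]$. By (4.4), it is killed by every $(S_i^k-1)(S_j^k-1)$. In particular, it is finitely generated.

The group $\cU$ is also torsion-free. Indeed, each class in it has a representative $\gamma$ that takes rational values at all the points $X(\n)$ of a sector. If $\gamma^l\in K_0$, then Hilbert's irreducibility theorem, in the form that thin sets of integer points have density zero [20, \S3.4], shows that $\gamma^l$ is an $l$th power in $K_0$. So $\gamma\in K_0$.

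Let $\cU_1$ be the subgroup of $\cU$ fixed by all $S_i^k$. Representatives of distinct classes in $\cU_1$ are linearly independent over $K_0$, by an argument familiar from [11]. Suppose not, and take a shortest relation, normalized to the form $1+\sum\gamma_j=0$ with $\gamma_j\notin K_0$. Applying $S_i^k$ multiplies each $\gamma_j$ by an element of $K_0$. Subtracting the two relations gives a shorter one unless every $\gamma_j$ is fixed. So the $\gamma_j$ are constants, which is a contradiction. It follows that representatives of a basis of $\cU_1$ are algebraically independent over $K_0$. Hence $\cU_1$ has rank at most $D$.

The eigenvalues of $S_i$ on $\cU_1$ are therefore roots of unity whose orders divide $k_0$. The same holds on $\cU$, because the maps $S_j^k-1$ embed $\cU/\cU_1$ in $\cU_1^{\,r}$. So $S_i^{k_0}$ is unipotent on $\cU$, and
\[
N_i:=1+S_i^{k_0}+S_i^{2k_0}+\dots+S_i^{k-k_0}
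\]
is injective on $\cU$. By (4.3), we have $N_iN_j[2k_0\be_i,2k_0\be_j]=[2k\be_i,2k\be_j]=0$. This proves (4.5).\\

\textbf{Step 4: a bound on the degree}

Fix $i$ and $j$, and write $\Delta$ for $\Delta_{2k_0\be_i,2k_0\be_j}$. For each $\bv\in\{0,2\be_1,\dots,2\be_r\}$, use (4.1) to compute polynomials $P_\bv$ and $Q_\bv$ such that
\[
\Delta\cM(\n+\bv)=\left|\frac{P_\bv(\n,G(\n))}{Q_\bv(\n,G(\n))}\right|\qquad(\n\in\Omega),
\]
where the denominator never vanishes. Let $d_0$ bound their degrees in $\n$.

Suppose that $[2k_0\be_i,2k_0\be_j]=0$, so that $P_0/Q_0$ equals $P(\n)/Q(\n)$ in $K$, with $P$ and $Q$ coprime. We claim that
\begin{equation}
d:=\max(\deg P,\deg Q)\le(r+1)d_0.
\end{equation}
By $(*)$, for every $\n\in\Omega_\bc$ we have the following identity of rational functions of $\lambda$:
\begin{equation}
\frac{P(\lambda\n+\bv)}{Q(\lambda\n+\bv)}=\pm\frac{P_\bv(\lambda\n,G(\n))}{Q_\bv(\lambda\n,G(\n))}.
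\end{equation}
The right side has degree at most $d_0$. For $r=1$, this already proves (4.6), and it gives the formula explicitly in terms of one matrix $G(n)$.

For $r>1$, the common zeros of $P$ and $Q$ have codimension at least two. So for $\n$ outside a hypersurface, the line $\lambda\n+\bv$ meets them at most at $\bv$. The left side of (4.7) then has degree $d-\mu$ for general $\n$, where $\mu$ is the smaller of the multiplicities of $P$ and $Q$ at $\bv$. Hence both polynomials have multiplicity at least $d-d_0$ at each of the $r+1$ points $\bv$. Write the one of degree $d$ as a homogeneous form in the barycentric coordinates of these points. It has degree at most $d_0$ in each coordinate, and (4.6) follows.\\

\textbf{Step 5: the algorithm}

Let $P$ and $Q$ be polynomials of degree at most $(r+1)d_0$ with unknown coefficients, and put $\Pi=P_0Q-Q_0P$. By Step 4, the class $[2k_0\be_i,2k_0\be_j]$ vanishes if and only if the linear equations
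\begin{equation}
\Pi(X(\n))=0\qquad(\n\in\Omega_\bc)
\end{equation}
have a nonzero solution. We reduce (4.8) to a finite system by the method of [2, 12].

Homogenize $\Pi$ in the variables $X$, and homogenize the maps $T_{2\be_1},\dots,T_{2\be_r}$ to polynomial maps. Let $I_l$ be the ideal generated by the compositions of $\Pi$ with at most $l$ of these maps, in the polynomial ring that also contains the unknown coefficients. By Hilbert's basis theorem, $I_l=I_{l+1}$ for some $l$, and we can find such an $l$ with Gr\"obner bases. Composing with one more map shows that all later ideals also equal $I_l$.

Let $\n_0$ be the initial point of $\Omega_\bc$. Since the denominators in (4.1) do not vanish, the homogenized maps send $(1,X(\n_0))$ to nonzero multiples of the points $(1,X(\n))$. So (4.8) follows from its cases $\n=\n_0+2\bk$ with $k_1+\dots+k_r\le l$. We solve this finite system.

Split $\Omega_\bc$ into finitely many sectors with steps $2k_0\be_1,\dots,2k_0\be_r$. If the system has a nonzero solution for all $i$ and $j$, these solutions give a product formula on each of the sectors. Otherwise, by Step 3, $\cM$ has no product formula on any sector in $\Omega_\bc$. Doing this for every parity class and every sector from Lemma 3.1 proves the theorem.\qed

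\section{A proof of Theorem 2.3}

Doubling $q$ replaces $\psi(n)$ by $\psi(2n-1)\psi(2n)^2\psi(2n+1)$. An irrational zero or pole cannot disappear in this product, as one sees by taking an extreme one in its class modulo $\Z$. So we may assume that $q$ is even. The ports of $qnR$ then have even coordinates proportional to $n$. The proof of Lemma 3.1 gives
\[
\cM(n):=M(qnR)=\tau^-(n\alpha),
\]
where $n\alpha$ is good for every $n\geq1$.

We first locate the poles. By (3.9), for large $n$ we have $\psi(n)=\pm(\rho_\alpha\rho_{-\alpha})(n\alpha,G(n\alpha))$. By $(*)$, we may hold $G$ fixed, so
\[
\psi(\lambda)=\pm(\rho_\alpha\rho_{-\alpha})(\lambda\alpha,G(k\alpha))
\]
for a single large $k$. The description of the denominators in Lemma 3.2 shows that all poles of $\psi$ are rational.

Write $\psi=c\prod\pi_i^{\nu_i}$, where the $\pi_i$ are distinct irreducible polynomials with integer coefficients, and let $d=\sum\deg\pi_i$. We have just seen that $\nu_i>0$ when $\deg\pi_i>1$. Since $0\le\log\cM(n)=O(n^2)$, the function $\psi$ tends to a nonzero limit. Hence
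\begin{equation}
\sum\nu_i\deg\pi_i=0.
\end{equation}

Let $p$ be a large prime and let $2\le k\le2d+2$. By Lemma 3.3, the numbers $\cM(pk)$ and $\cM(p(k\pm1))$ are prime to $p$. So the $p$-adic valuation of
\begin{equation}
\frac{\cM(pk+p)\,\cM(pk-p)}{\cM(pk)^2}=\prod_{|j|<p}\psi(pk+j)^{p-|j|}
\end{equation}
is zero. The roots of $\prod\pi_i$ modulo $p$ are simple. So at most $d$ residue classes modulo $p^2$ make some $\pi_i$ divisible by $p^2$. Each of these classes meets the interval $(pk-p,pk+p)$ for at most two of our $2d+1$ values of $k$. Choose a value of $k$ for which none of them does.

In (5.2), the exponents belonging to each residue class modulo $p$ add up to $p$. Therefore $\sum\nu_ir_i=0$, where $r_i$ is the number of roots of $\pi_i$ in $\mathbb{F}_p$. Subtracting this from (5.1), we get
\[
\sum_{\deg\pi_i>1}\nu_i(\deg\pi_i-r_i)=0.
\]
All terms are nonnegative. So every $\pi_i$ splits into linear factors modulo every large prime. By the Chebotarev density theorem, every $\pi_i$ is linear. The statement about prime factors follows by multiplying out the values of $\psi$.\qed

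\section{Concluding Remarks}

Theorem 2.1 shows that the existence of a product formula can be decided, but the algorithm is not meant to be practical. We have not implemented it, and we give no bound on the running time of Step 5.

We have not treated families with holes of odd area. Such a hole introduces signs into the matrices $W^\pm$, and our argument that the skeleton has nonzero determinants then fails. We also do not treat zigzag sides that lie on more than one line.

Finally, it would be interesting to prove the converse of the last statement of Theorem 2.3. If all prime factors of $M(nR)$ are $O(n)$, must these numbers have a product formula?

\end{document}
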